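# Commuting outer billiards in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov proved that two nested ovals with commuting outer billiard maps are concentric homothetic ellipses, and posed the corresponding problem in higher dimensions. We show that in $\mathbf R^{2n}$, for every $n\ge2$, neither table need be an ellipsoid. We determine all tables that commute with a given ellipsoid, or with a given real-analytic toric table.

We also find a differential obstruction to commuting. It shows that a generic table commutes with no other, and that two distinct tables which commute for enough symplectic structures are concentric homothetic ellipsoids.

## 1. Introduction and overview

Give $V=\mathbf C^n$ its real inner product and the symplectic form $\omega(u,v)=\langle iu,v\rangle$. Call a convex body in $V$ a *table* if its boundary is $C^\infty$ with positive definite second fundamental form.

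Let $\nu$ be the outer unit normal of a table $K$. Each point outside $K$ has the form $a-t\,i\nu(a)$ for exactly one $a\in\partial K$ and one $t>0$ (see [T2], or [ACT, §3]). The *outer billiard map* reflects it through $a$:
$$T_K\bigl(a-t\,i\nu(a)\bigr)=a+t\,i\nu(a).$$

**Definition 1.1.** Tables $K$ and $L$ *commute* if $T_K$ and $T_L$ both preserve $V\setminus(K\cup L)$ and satisfy $T_KT_L=T_LT_K$ there. They *commute at infinity* if this identity holds outside some ball.

Our examples will commute in the first, stronger sense. Our necessary conditions will assume only the second.

In the plane, nested commuting tables are concentric homothetic ellipses [T1]. The first problem in Tabachnikov's list [T3] concerns commuting billiards, and records that its multi-dimensional version is open for both inner and outer billiards. Glutsyuk settled the inner problem, first in the plane [G1] and then in all dimensions [G2]: the tables must be confocal ellipsoids. We know of no earlier result on the outer problem for $n\ge 2$.

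The outer problem has the opposite answer. Call a table *toric* if it is invariant under the group $\mathbf T^n$ of diagonal unitary matrices. Call it *circled* if it is invariant under multiplication by unit scalars. By Williamson's theorem, an affine symplectic map carries any ellipsoid to a toric one.

**Theorem 4.2** (Main Theorem). *Let $K$ be a toric table with real-analytic boundary. There is an explicit torus $\mathbf T_K\subset\mathbf T^n$ such that the following conditions on a table $L$ are equivalent:*

1. *$L$ commutes with $K$;*
2. *$L$ commutes with $K$ at infinity;*
3. *$L$ is invariant under $\mathbf T_K$.*

For a ball centered at the origin, $\mathbf T_K$ is the scalar circle, so the ball commutes with exactly the circled tables. For $n\ge2$, the tables
$$\{|z|^2+|z_2|^4\le1\}\ \subset\ \{|z|^2+|z_1|^4\le3\}\tag{1.1}$$
are strictly nested and commute, yet neither is an ellipsoid.

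In §3 we construct commuting pairs of two kinds. The first comes from left and right multiplication of matrices. The second comes from an arbitrary smooth projective variety, and need not have any continuous symmetry beyond the scalar circle. We do not classify all commuting pairs. The second construction shows that any classification would have to accommodate all such varieties.

Commuting is nevertheless exceptional.

**Theorem 6.1.** *In each dimension $2n$, there is an open dense set of tables that commute at infinity with no table but themselves.*

In the plane, the symplectic form is unique up to a factor, so commuting is an affine property. Requiring affine invariance restores the planar theorem in every dimension. Call a set of symplectic forms on $V$ *rich* if no nonzero homogeneous cubic polynomial on $\Lambda^2V^*$ vanishes on it. Nonempty open sets are rich, as are sufficiently large generic finite sets. When $n=1$, a single form is rich.

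**Theorem 6.2.** *Two distinct tables commute at infinity for every form in a rich set if and only if they are concentric homothetic ellipsoids.*

Both rigidity theorems rest on §5. There we regard commutation as a symmetry that persists along a one-parameter family, and differentiate it at parameter zero. This gives differential equations for the even and odd parts of the support functions. Solomon [S] uses this device to characterize quadrics by the central symmetry of their plane sections. The first-order approximation of $T_K^2$ at infinity by a Hamiltonian flow is due to Albers, Chavez Caliz and Tabachnikov [ACT]. Our obstruction appears at fourth order.

## 2. Tables and support functions

For a smooth function $f$ on $V\setminus\{0\}$, define its *field* $F$ by $df=\omega(F,\cdot)$. Primes denote derivatives, so that
$$f''(\xi,\eta)=\omega(F'\xi,\eta)=\omega(F'\eta,\xi).\tag{2.1}$$

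The *symplectic support function* of a table $K$ is
$$p(v)=\max_{a\in K}\omega(a,v).$$
It is smooth off the origin and positively homogeneous of degree one. Its field $P(v)$ is the point of $\partial K$ where the maximum occurs. Since $\omega(b,i\nu)=\langle b,\nu\rangle$, we have $P(t\,i\nu(a))=a$ for $t>0$. Hence
$$T_K\bigl(P(v)-v\bigr)=P(v)+v.\tag{2.2}$$

This formula involves only $\omega$. It defines $T_K$ for any linear symplectic form, and shows that $T_K$ commutes with every affine symplectic symmetry of $K$. The maps $v\mapsto P(v)\pm v$ are continuous bijections from $V\setminus\{0\}$ to $V\setminus K$, and so are homeomorphisms by invariance of domain.

The following version of Noether's theorem is the familiar conservation of quadratic integrals by the midpoint rule; compare [HLW].

**Observation 2.1.** *If the linear symplectic maps $e^{s\xi}$, $s\in\mathbf R$, preserve $K$, then $T_K$ preserves the quadratic form $\omega(\xi x,x)$.*

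*Proof.* Let $a=P(v)$. The function $s\mapsto\omega(e^{s\xi}a,v)$ is maximal at $s=0$, so $\omega(\xi a,v)=0$. The bilinear form $\omega(\xi\,\cdot,\cdot)$ is symmetric, so its quadratic form takes equal values at $a+v$ and $a-v$. ∎

## 3. Constructing commuting pairs

### Left and right multiplication

Write $V$ as a space of tuples $Z=(Z_1,\dots,Z_r)$, where $Z_j$ is a complex $k_j\times l_j$ matrix. The groups
$$\mathcal G=\prod U(k_j),\qquad \mathcal H=\prod U(l_j)$$
act unitarily by left and right multiplication. The two actions commute; they form a dual pair in the sense of Howe.

**Proposition 3.1.** *Every $\mathcal H$-invariant table $K$ commutes with every $\mathcal G$-invariant table $L$. In particular, any two toric tables commute.*

*Proof.* Apply Observation 2.1 to right multiplication of $Z_j$ by $iS$, with $S$ Hermitian. It shows that $T_K$ preserves $\operatorname{tr}(Z_j^*Z_jS)$ for all such $S$, and hence preserves each matrix $Z_j^*Z_j$. Two matrices of the same size with the same Gram matrix differ by a unitary factor on the left.

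So for $Z\notin K\cup L$ we have $T_KZ=gZ$ for some $g\in\mathcal G$ depending on $Z$. In the same way, $T_LZ=Zh$ for some $h\in\mathcal H$. The invariance of the tables puts both points outside $K\cup L$.

Finally, $T_K$ is $\mathcal H$-equivariant and $T_L$ is $\mathcal G$-equivariant. Therefore
$$T_KT_LZ=T_K(Zh)=gZh=T_L(gZ)=T_LT_KZ.$$
Toric tables are the case $k_j=l_j=1$. ∎

### Projective varieties

Let $Y\subsetneq\mathbf{CP}^{n-1}$ be a connected smooth projective variety, with cone $\widehat Y\subset V\setminus\{0\}$. By the tubular neighborhood theorem, for small $\delta>0$ the map $(y,w)\mapsto y+w$ carries
$$\{(y,w):\ y\in\widehat Y,\ \ w\perp T_y\widehat Y,\ \ |w|<\delta|y|\}$$
diffeomorphically onto an open set $U$. This set is invariant under nonzero complex scalars.

Choose a smooth function $\chi$ on $[0,\infty)$ that vanishes on $[\delta^2/2,\infty)$. Put
$$N_\chi(z)=\begin{cases}|z|^2\bigl(1+\chi(|w|^2/|y|^2)\bigr),& z=y+w\in U,\\ |z|^2,& z\notin U.\end{cases}$$
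We always take $\chi$ small in $C^2$. Then $N_\chi$ has positive definite Hessian off the origin, and
$$K_Y(\chi,\rho)=\{N_\chi\le\rho^2\}$$
is a table for each $\rho>0$.

**Proposition 3.2.** *For fixed $Y$ and $\delta$, any two tables $K_Y(\chi,\rho)$ commute.*

*Proof.* Call them $K$ and $L$. The same data, applied to the point $[1:0]\in\mathbf{CP}^1$, give toric tables $K_0,L_0\subset\mathbf C^2$ and the set $U_0=\{|z_2|<\delta|z_1|\}$. We reduce to this model.

At a boundary point $a\notin U$ of either table, the normal is radial. The line $a+\mathbf R\,i\nu(a)$ therefore lies in $\mathbf Ca$, which misses $U$. So on each complex line through the origin outside $U$, both maps are outer billiard maps of concentric discs, and they commute.

The same reasoning in the model shows that each point of $U_0\setminus K_0$ has its tangency point in $U_0$. Also, $T_{K_0}$ preserves $|z_1|$ and $|z_2|$, so it preserves $U_0\setminus K_0$.

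Now take unit vectors $e\in\widehat Y$ and $f\perp T_e\widehat Y$, and let $j(z_1,z_2)=z_1e+z_2f$. This is a complex linear isometric embedding. The space $T_{z_1e}\widehat Y=T_e\widehat Y$ is complex, so $j$ maps $U_0$ into $U$, with $y=z_1e$ and $w=z_2f$. Such images cover $U$.

Since $w\perp dy$, we have $d|w|^2=2\langle w,dz\rangle$. Together with $|z|^2=|y|^2+|w|^2$, this gives
$$\nabla|w|^2=2w,\qquad\nabla|y|^2=2y.$$
Consequently $j$ maps $\partial K_0\cap U_0$ into $\partial K$ and carries normals to normals. It follows that $T_K\circ j=j\circ T_{K_0}$ on $U_0\setminus K_0$, and likewise for $L$. The tables $K_0$ and $L_0$ commute by Proposition 3.1, which finishes the proof. ∎

**Example 3.3.** Let $\chi\ge0$ attain its maximum only at $0$. The points of $\partial K_Y(\chi,\rho)$ nearest the origin then lie exactly over $Y$, so the table determines the variety.

Take $n\ge3$ and let $Y$ be the Fermat cubic $\sum z_j^3=0$. Choose $\delta$ so small that $U$ misses the coordinate axes. An affine symplectic symmetry $g$ of the table fixes its center, and maps the standard real orthonormal basis into the unit ball. Since $\det g=1$, Hadamard's inequality makes $g$ orthogonal, hence unitary. Thus $g$ preserves $\widehat Y$.

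A complex linear vector field tangent to $\widehat Y$ multiplies $\sum z_j^3$ by a constant, and comparing monomials shows that it is scalar. So the scalar circle is the table's only continuous symmetry. In Proposition 3.1 with $n\ge2$, at least one of $\mathcal G,\mathcal H$ has dimension greater than one. Pairs of these tables therefore do not arise from that proposition.

## 4. Main theorem

Let $K$ be toric, and let $a\in\partial K$ have no zero coordinate. The normal at $a$ is orthogonal to the $\mathbf T^n$-orbit, so
$$\nu(a)=(\lambda_1a_1,\dots,\lambda_na_n)$$
with real $\lambda_j=\lambda_j(a)$. Changing the sign of $a_j$ gives another point of $K$, so strict convexity forces $\lambda_j>0$.

For $x=a-t\,i\nu(a)$ we obtain
$$T_Kx=\theta(x)\,x,\qquad \theta(x)=\operatorname{diag}\Bigl(\frac{1+it\lambda_j}{1-it\lambda_j}\Bigr)\in\mathbf T^n.\tag{4.1}$$
This covers every $x\notin K$ with no zero coordinate, because $a_j=0$ implies $\nu_j(a)=0$ by symmetry. The function $\theta$ is $\mathbf T^n$-invariant, so $T_K^kx=\theta(x)^kx$.

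**Definition 4.1.** Write $j\sim k$ if $\lambda_j\equiv\lambda_k$, and set
$$\mathbf T_K=\{g\in\mathbf T^n:\ g_j=g_k\text{ whenever }j\sim k\}.$$

For the ellipsoid $\sum c_j|z_j|^2\le1$, the relation $j\sim k$ means $c_j=c_k$.

**Theorem 4.2** (Main Theorem). *Let $K$ be a toric table with real-analytic boundary. The following conditions on a table $L$ are equivalent:*

1. *$L$ commutes with $K$;*
2. *$L$ commutes with $K$ at infinity;*
3. *$L$ is invariant under $\mathbf T_K$.*

*Proof.* Clearly (1) implies (2).

**(3) implies (1).** Split $V=V_1\oplus\dots\oplus V_r$ according to the classes of $\sim$. At a dense set of boundary points, the $V_j$-component of $\nu(a)$ is a real multiple of that of $a$. So every skew-Hermitian operator on $V_j$ defines a vector field tangent to $\partial K$, and $K$ is invariant under $\prod U(V_j)$. Now apply Proposition 3.1 with $k_j=1$ and $l_j=\dim_{\mathbf C}V_j$.

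**(2) implies (3).** We first show that for a dense set of points $x\notin K$, the positive powers of $\theta(x)$ are dense in $\mathbf T_K$.

The boundary points with no zero coordinate form a connected set. By analyticity, the functions $\lambda_j$ from different classes take distinct values $\mu_1,\dots,\mu_r$ on a dense open subset of it. Fix such a point $a$. For each nonzero $(k_1,\dots,k_r)\in\mathbf Z^r$, the rational function
$$t\longmapsto\prod_{j=1}^r\Bigl(\frac{1+it\mu_j}{1-it\mu_j}\Bigr)^{k_j}$$
is nonconstant, because the numbers $\pm i/\mu_j$ are all distinct. So for all but countably many $t$, no nontrivial character of $\mathbf T_K$ equals $1$ at $\theta(a-t\,i\nu(a))$. Kronecker's theorem gives the claim.

Next put $D=2\max_{b\in L}|b|$, so that
$$|x+T_Lx|\le D\quad\text{for all }x\notin L.\tag{4.2}$$
Choose $\rho>D+\max_{a\in K}|a|$ so large that the two maps commute where $|x|>\rho$. The open set $O=\{x:\min_j|x_j|>\rho\}$ is $T_K$-invariant.

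Let $x\in O$ and $y=T_Lx$. By (4.2), $y$ lies outside $K$ and has no zero coordinate. Commutation gives
$$T_L\bigl(\theta(x)^kx\bigr)=\theta(y)^ky,\qquad k\ge0.\tag{4.3}$$
Set $\eta_j=\theta_j(y)/\theta_j(x)$. By (4.2) and (4.3), $|x_j+\eta_j^ky_j|\le D$ for all $k\ge0$. If $\eta_j\ne1$, averaging over $k$ gives $|x_j|\le D$, which is false. Thus $\theta(y)=\theta(x)$.

For a dense set of $x\in O$, passing to limits in (4.3) now gives $T_L(gx)=gT_Lx$ for all $g\in\mathbf T_K$. The tangency point $b=\frac12(x+T_Lx)$ then has its whole $\mathbf T_K$-orbit on $\partial L$. By continuity, this holds for the tangency point of every $x\in O$.

These tangency points are dense in $\partial L$. Indeed, if the normal to $L$ at $b$ has no zero coordinate, then $b-t\,i\nu(b)\in O$ for large $t$, and the Gauss map of $L$ is a homeomorphism. Hence $\mathbf T_K$ preserves $\partial L$. ∎

Since $\mathbf T_K$ always contains the scalar circle, and equals it for a ball, we obtain:

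**Corollary 4.3.** *A table commutes with some ellipsoid if and only if an affine symplectic map carries it to the unit ball of a complex norm.*

## 5. The obstruction at infinity

We now drop all symmetry assumptions. Our plan is to describe each of $T_LT_K$ and $T_KT_L$ by a scalar function of a point and a small parameter $\tau$, the size of the tables after rescaling. We then compare Taylor coefficients at $\tau=0$.

Let $K$ and $L$ have symplectic support functions $p$ and $q$. Write $\bar p(v)=p(-v)$, which is the support function of $-K$ and has field $-P(-v)$. For any such support function $f$, with field $F$, define
$$\Phi_f\bigl(v-F(v)\bigr)=v+F(v).$$
Formula (2.2) gives $T_Kx=\Phi_p(-x)=-\Phi_{\bar p}(x)$. So $K$ and $L$ commute at infinity exactly when
$$\Phi_{\bar q}\Phi_p=\Phi_{\bar p}\Phi_q\quad\text{outside some ball.}\tag{5.1}$$

Consider a composition $\Phi_g\Phi_f$, with fields $F$ and $G$, and the equations
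$$u=m-\tau G(v),\qquad v=m+\tau F(u).\tag{5.2}$$
The fields are bounded and homogeneous of degree zero. So when $|\tau|/|m|$ is small, the contraction principle gives a unique solution $(u,v)$. It is smooth and homogeneous of degree one in $(m,\tau)$. Put
$$R(m,\tau)=F(u)+G(v),\qquad W(m,\tau)=\omega\bigl(F(u),G(v)\bigr).$$

At $\tau=1$, the system (5.2) says precisely that $u+F(u)=v-G(v)$ and that $m$ is the midpoint of $u-F(u)$ and $v+G(v)$. Far from the origin, the graph of $\Phi_g\Phi_f$ therefore consists of the pairs
$$\bigl(m-R(m,1),\ m+R(m,1)\bigr).\tag{5.3}$$

**Lemma 5.1.** *We have $\omega(\partial_\tau R,\cdot)=-d_mW$. Moreover $W=W_0+\tau W_1+\tau^2W_2+O(\tau^3)$, where, with everything evaluated at $m$,*
$$\begin{aligned}
W_0&=\omega(F,G),\\
W_1&=-f''(G,G)-g''(F,F),\\
W_2&=\tfrac12f'''(G,G,G)-\tfrac12g'''(F,F,F)-3\,\omega(F'G,G'F).
\end{aligned}$$

*Proof.* Abbreviate $F=F(u)$ and $G=G(v)$ for the moment. By (5.2),
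$$d\bigl(f(u)+g(v)\bigr)=\omega\bigl(F,\,dm-d(\tau G)\bigr)+\omega\bigl(G,\,dm+d(\tau F)\bigr)=\omega(R,dm)-\tau\,dW-2W\,d\tau.$$
Thus $\omega(R,dm)-W\,d\tau$ is the differential of $f(u)+g(v)+\tau W$. It is therefore closed, which gives the first claim.

Now evaluate at $m$. Iterating (5.2) gives, up to $O(\tau^3)$,
$$\begin{aligned}
F(u)&=F-\tau F'G+\tau^2\bigl(\tfrac12F''(G,G)-F'G'F\bigr),\\
G(v)&=G+\tau G'F+\tau^2\bigl(\tfrac12G''(F,F)-G'F'G\bigr).
\end{aligned}$$
Pair these using $\omega$. The formulas follow from (2.1), which in particular gives
$$\omega(F'G'F,G)=\omega(F,G'F'G)=\omega(F'G,G'F).\qquad∎$$

Let $\alpha=\frac12(p+\bar p)$ and $\beta=\frac12(q+\bar q)$ be the even parts of the support functions, with fields $A$ and $B$. Both functions are positive off the origin. Let $\varphi=\frac12(p-\bar p)$ be the odd part of $p$, with field $C$.

**Proposition 5.2.** *If $K$ and $L$ commute at infinity, then $q$ also has odd part $\varphi$, and on $V\setminus\{0\}$ we have*
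$$\omega(A,B)=0,\tag{5.4}$$
$$\varphi''(A,A)=\varphi''(B,B),\tag{5.5}$$
$$\alpha'''(B,B,B)-\beta'''(A,A,A)=6\,\omega(C'A,C'B).\tag{5.6}$$

*Proof.* Let $R,W$ belong to the pair $(f,g)=(p,\bar q)$, and let $\widetilde R,\widetilde W$ belong to $(q,\bar p)$. By (5.1), (5.3) and homogeneity, $R=\widetilde R$ whenever $\tau/|m|$ is small and positive.

Letting $\tau\to0$, we find that $p+\bar q$ and $q+\bar p$ have the same field. By homogeneity they are equal, so $p$ and $q$ have the same odd part. Our two pairs are thus
$$(\alpha+\varphi,\ \beta-\varphi)\qquad\text{and}\qquad(\beta+\varphi,\ \alpha-\varphi).$$

By Lemma 5.1, each $W_k-\widetilde W_k$ is constant in $m$. It is also homogeneous of degree $-k$, so it vanishes for $k=1,2$.

**The coefficient $W_0$.** We have $W_0-\widetilde W_0=2\omega(A,B)$. The fields $A$ and $B$ are parallel where $\beta/\alpha$ attains its maximum, so this constant is zero. That proves (5.4). Differentiating it, we get
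$$\alpha''(B,\cdot)=\beta''(A,\cdot),\qquad\text{that is,}\qquad A'B=B'A.\tag{5.7}$$

**The coefficient $W_1$.** Expansion gives
$$\widetilde W_1-W_1=2\varphi''(B,B)-2\varphi''(A,A)+4\bigl(\beta''(A,C)-\alpha''(B,C)\bigr).$$
The last term vanishes by (5.7), and (5.5) follows.

**The coefficient $W_2$.** The formula for $W_2$ is antisymmetric in $f$ and $g$. Hence $-\widetilde W_2$ is obtained from $W_2$ by replacing $\varphi$ with $-\varphi$. So the part of $W_2$ that is even in $\varphi$ vanishes. The two terms $\varphi'''(C,C,C)$ cancel, leaving
$$\begin{aligned}
0={}&\tfrac12\bigl(\alpha'''(B,B,B)-\beta'''(A,A,A)\bigr)\\
&+\tfrac32\bigl(\alpha'''(B,C,C)-\beta'''(A,C,C)\bigr)+\tfrac32\bigl(\varphi'''(A,A,C)-\varphi'''(B,B,C)\bigr)\\
&-3\,\omega(A'B-C'C,\ B'A-C'C)-3\,\omega(C'B-A'C,\ B'C-C'A).
\end{aligned}\tag{5.8}$$
The first term on the last line is zero by (5.7).

To simplify the middle line, differentiate (5.7) and (5.5) in the direction $C$ and use (2.1):
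$$\begin{aligned}
\alpha'''(B,C,C)-\beta'''(A,C,C)&=-2\,\omega(A'C,B'C),\\
\varphi'''(A,A,C)-\varphi'''(B,B,C)&=2\,\omega(C'B,B'C)+2\,\omega(A'C,C'A).
\end{aligned}$$
After this substitution, the last two lines of (5.8) add up to $3\,\omega(C'B,C'A)$. This proves (5.6). ∎

Where $A$ and $B$ are parallel, we can eliminate $L$ from these equations.

**Corollary 5.3.** *Suppose $K$ and $L$ commute at infinity, and $B=cA$ at some point $v$, with $c\ne1$. Then at $v$,*
$$\alpha'''(A,A,A)=0\qquad\text{and}\qquad\varphi''(A,A)=0.$$

*Proof.* Euler's identity gives $\omega(A,v)=\alpha$ and $\omega(B,v)=\beta$, so $c=\beta/\alpha>0$. Equation (5.5) now reads $(1-c^2)\varphi''(A,A)=0$.

Differentiate (5.7) in the direction $A$ and evaluate on $A$. Using (2.1) and (5.7), we get
$$\beta'''(A,A,A)=\alpha'''(A,A,B)+2\,\omega(A'A,A'B).$$
At $v$ the right side equals $c\,\alpha'''(A,A,A)$. So (5.6) reads $(c^3-c)\,\alpha'''(A,A,A)=0$. ∎

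## 6. Application to rigidity

Give the set of tables the $C^\infty$ topology of their support functions on the unit sphere.

**Theorem 6.1.** *In each dimension $2n$, there is an open dense set of tables that commute at infinity with no table but themselves.*

*Proof.* The flow of $A$ preserves the compact level sets of $\alpha$, so it is complete. Put $\psi=\alpha'''(A,A,A)$. Let $\mathcal U$ be the set of tables for which $\psi$ does not vanish identically on any orbit of $A$.

Suppose $K$ commutes at infinity with some $L\ne K$. Their odd parts agree, so $\beta\ne\alpha$. The ratio $\beta/\alpha$ therefore has a maximum or minimum value $c\ne1$. By (5.4), the set where it takes this value is invariant under the flow of $A$. On that set $B=cA$, so $\psi=0$ there by Corollary 5.3. Thus $K\notin\mathcal U$.

The complement of $\mathcal U$ is closed. Indeed, suppose $K_j\to K$ and each $K_j$ has an orbit on which its function $\psi$ vanishes. By homogeneity, we may start these orbits on the unit sphere. A subsequence of the starting points converges, and continuous dependence gives such an orbit for $K$.

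For density, let $\psi_k$ be the $k$-th derivative of $\psi$ along the flow. Induction gives
$$\psi_k=\alpha^{(k+3)}(A,\dots,A)+\text{terms in derivatives of $\alpha$ of order at most }k+2.$$
The vector $A(v)$ is never radial, since $\omega(A,v)=\alpha>0$. So homogeneity does not constrain the leading term. We can change $\psi_k(v)$ arbitrarily while fixing the $(k+2)$-jet of $\alpha$ at $v$, and with it $\psi_0(v),\dots,\psi_{k-1}(v)$.

Regard $\alpha$ as a positive function on $\mathbf{RP}^{2n-1}$. We have just shown that the equations $\psi_0=\dots=\psi_{2n-1}=0$ define a submanifold of codimension $2n$ in the space of $(2n+2)$-jets of such functions. Since $2n>\dim\mathbf{RP}^{2n-1}$, Thom's transversality theorem gives arbitrarily small perturbations of $\alpha$ whose jets miss it. With $\varphi$ unchanged, these perturbations define tables in $\mathcal U$. ∎

**Theorem 6.2.** *Two distinct tables commute at infinity for every form in a rich set if and only if they are concentric homothetic ellipsoids.*

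*Proof.* For any symplectic form, Williamson's theorem makes two concentric homothetic ellipsoids simultaneously toric. They commute by Proposition 3.1.

Conversely, suppose $K\ne L$ commute at infinity for each $\omega$ in a rich set $\Omega$. Any homogeneous polynomial of degree at most three that vanishes on $\Omega$ is zero, since we can multiply it by linear forms to make it cubic.

Let $h_K,h_L$ be the ordinary support functions on $V^*$. For each $\omega$, the symplectic support functions are their compositions with the isomorphism $v\mapsto\omega(\cdot,v)$. By Proposition 5.2, we can write
$$h_K=a+f,\qquad h_L=b+f,$$
with $a,b$ even and $f$ odd. If $u=\omega(\cdot,v)$, then $A(v)=\nabla a(u)$ and $B(v)=\nabla b(u)$. These gradients are vectors of $V$ that depend on $u$ but not on $\omega$.

Fix $u\ne0$. By (5.4), $\omega(\nabla a(u),\nabla b(u))=0$ for all $\omega\in\Omega$, and hence for all $\omega\in\Lambda^2V^*$. The two gradients are therefore parallel, and Euler's identity shows that their ratio is $b/a$. Thus $b/a$ has zero derivative everywhere, so $b=ca$ for a constant $c$. Since $K\ne L$, we have $c\ne1$.

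Corollary 5.3 now applies at every point. It gives
$$a'''(\xi,\xi,\xi)=0,\qquad f''(\xi,\xi)=0\qquad\text{at }u,\quad\text{for }\xi=\omega(\cdot,\nabla a(u)).$$
These expressions are cubic and quadratic in $\omega$, so they vanish for every $\omega\in\Lambda^2V^*$. As $\omega$ varies, $\xi$ ranges over the whole hyperplane $\ker da_u$, which is complementary to $\mathbf Ru$.

Homogeneity gives $f''(u,\cdot)=0$. Hence $f''\equiv0$, and $f$ is linear.

For $\xi\in\ker da_u$ we also have
$$(a^2)'''(\xi,\xi,\xi)=2a\,a'''(\xi,\xi,\xi)+6\,a'(\xi)\,a''(\xi,\xi)=0,$$
while $(a^2)'''(u,\cdot,\cdot)=0$ by homogeneity. So $(a^2)'''\equiv0$, and $a^2$ is a positive definite quadratic form. Therefore $h_K=a+f$ and $h_L=ca+f$ are the support functions of concentric homothetic ellipsoids. ∎

For $n=1$, Theorem 6.2 recovers the theorem of [T1] for smooth ovals of positive curvature.
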